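\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention}{Convention}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\tc}{\widetilde{\mathsf{c}}}
\newcommand{\Pinf}{\ensuremath{(\mathrm{P}_\infty)}}
\newcommand{\Ph}{\ensuremath{(\mathrm{P}_h)}}

\title{The $t$-quantized Cartan matrix with real entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara and Oh proved that the inverse of the $t$-quantized Cartan matrix of finite type has positivity and periodicity properties. We study these properties for Cartan matrices with real entries, which in general have no root system. Suppose that the weights $\sfc_{ij}\sfc_{ji}$ of the edges are at least $1$. We prove that positivity of all coefficients is equivalent to one spectral inequality, with exactly the exceptions $A_n$ $(n\ge5)$, $D_n$ $(n\ge6)$, $E_7$ and $E_8$ among all diagrams. There are no exceptions if the weights lie in $\{1,2\}\cup[(3+\sqrt5)/2,\infty)$, and this set cannot be enlarged. In that range we also classify the periodic case, and find one infinite series besides the finite Coxeter types.
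\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{$t$-quantized Cartan matrix $\sfC(t)$}
Write a Cartan matrix as $\sfC=(\sfc_{ij})_{i,j\in I}=2-A$. Setting $q=1$ in the $(q,t)$-Cartan matrix of Frenkel and Reshetikhin \cite{FR} gives
\[
\sfC(t)=(t+t^{-1})-A,\qquad \sfC(t)^{-1}=\sum_{u\ge1}\tc(u)\,t^u .
\]
For $\sfC$ of finite type, Kashiwara and Oh \cite[Theorem A]{KO} expressed the entries of $\tc(u)$ as coordinates of roots in the orbits of a Coxeter element. The simply-laced case is due to Hernandez and Leclerc \cite{HL}. From this formula they obtained closed formulas, positivity and periodicity. By Lemma~\ref{lem:basic} below, the last two amount to the following property, where $h$ is the Coxeter number:
\[
\Ph\qquad \tc(u)\ge0\ \text{ for } 0<u<h,\quad\text{and}\quad \tc(h)=0.
\]
Its counterpart in infinite type is
\[
\Pinf\qquad \tc(u)\ge0\ \text{ for all } u>0.
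\]
The coefficients $\tc(u)$ determine the quantum torus and the compatible pairs of \cite{KO}; the conjecture made there on compatible pairs was proved in \cite{FHOO}. They also compute invariants of $R$-matrices over quiver Hecke algebras \cite{Oh,Bi}.

\subsection{Earlier extensions and their range}
Fujita and Murakami treated the two-parameter matrix of finite type \cite{FM1} and then all symmetrizable generalized Cartan matrices \cite{FM2}. Using generalized preprojective algebras, they proved an inversion formula and, in infinite type, a multi-parameter form of \Pinf. The matrices $\tc(u)$ are Chebyshev polynomials in $A$. From this point of view they were evaluated on Dynkin and extended Dynkin diagrams in \cite{ES}, and \Ph\ for integer matrices is the condition behind the classification in \cite{EK}.

These results concern integer matrices. The argument with roots also applies to Coxeter groups, by a theorem of Speyer \cite{Sp}. This allows the products $\sfc_{ij}\sfc_{ji}$ to take the values
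\begin{equation}\label{eq:cox}
4\cos^2(\pi/m)\quad(m=2,3,4,\dots)\qquad\text{or}\qquad\text{any number}\ \ge4 .
\end{equation}
For any other value, the orbit of a simple root under the reflections contains a vector with coordinates of both signs (cf.\ \cite{Vi}). So \eqref{eq:cox} is the limit of that method. The purpose of this paper is to determine how far positivity and periodicity persist beyond it.

\subsection{Real Cartan matrices}
Let $I$ be a finite set. A \emph{real Cartan matrix} is a matrix $\sfC=2-A$, where $A=(a_{ij})_{i,j\in I}$ is real and
\[
a_{ij}\ge0,\qquad a_{ii}=0,\qquad a_{ij}=0\iff a_{ji}=0 .
\]
It need not be symmetrizable. Its \emph{diagram} $\Delta$ is the simple graph on $I$ with an edge $\{i,j\}$ whenever $a_{ij}\ne0$. The \emph{weight} of this edge is $w_{ij}=a_{ij}a_{ji}$. We assume that $\Delta$ is connected, and write $\rho$ for the spectral radius of $A$.

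The inequality $\rho\ge2$ is necessary for \Pinf. So is $w_{ij}\ge1$ for each edge that ends in a leaf $i$, since then $\tc_{ii}(3)=w_{ij}-1$. It is natural to hope that $\rho\ge2$ is sufficient when all weights are at least $1$. This is false, but we can say precisely where. We obtain the following.
\begin{enumerate}
\item[(\textbf{A})] All diagrams on which it is true for all such weights.
\item[(\textbf{B})] The largest set of weights containing $1$ for which it is true on all diagrams, and all matrices with these weights that satisfy \Ph.
\item[(\textbf{C})] Continuous families satisfying \Ph\ in every rank $n\ge3$.
\end{enumerate}

\smallskip\noindent
(\textbf{A}) We call $\Delta$ \emph{exceptional} if it is one of the graphs
\[
A_n\ (n\ge5),\qquad D_n\ (n\ge6),\qquad E_7,\qquad E_8 .
\]

\begin{thmx}[Section~\ref{sec:pos}]\label{thm:A}
Consider real Cartan matrices all of whose weights are at least $1$.
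\begin{enumerate}[{\rm(i)}]
\item If $\Delta$ is not exceptional, or if all weights are at least $4/3$, then \Pinf\ holds if and only if $\rho\ge2$.
\item Every exceptional diagram carries such a matrix with $\rho\ge2$ for which \Pinf\ fails.
\item For every $\Delta$ there is an integer $N$, independent of the weights, such that \Pinf\ holds if and only if $\rho\ge2$ and $\tc(u)\ge0$ for $u\le N$.
\end{enumerate}
\end{thmx}

For example, the paths with weights $(1,1,\frac83)$ and $(1,1,1,\frac52)$ both have $\rho=2$. The first satisfies \Pinf, and the second has a coefficient $-\frac14$.

\smallskip\noindent
(\textbf{B}) Put
\[
\kappa=4\cos^2(\pi/5)=\frac{3+\sqrt5}{2},\qquad \Omega=\{1,2\}\cup[\kappa,\infty).
\]
This set contains all nonzero values in \eqref{eq:cox}, but its continuous part starts at $\kappa=2.618\ldots$ instead of $4$.

\begin{thmx}[Section~\ref{sec:weights}]\label{thm:B}
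Let $\sfC$ be a real Cartan matrix with weights in $\Omega$.
\begin{enumerate}[{\rm(i)}]
\item \Pinf\ holds if and only if $\rho\ge2$.
\item \Ph\ holds if and only if one of the following is true:
\begin{enumerate}[{\rm(a)}]
\item the weights are the numbers $4\cos^2(\pi/m_{ij})$ of a finite Coxeter group with Coxeter number $h$;
\item $h\in\{14,18,22,\dots\}$, and $\Delta$ is the path with three vertices and weights $1$ and $1+2\cos(2\pi/h)$.
\end{enumerate}
\end{enumerate}
Moreover, $\Omega$ is optimal: for every positive $b\notin\Omega$, statement {\rm(i)} fails for some matrix with weights in $\{1,b\}$.
\end{thmx}

The matrices in (b) have the positivity and periodicity of \cite[Theorem A]{KO}, although they belong to no Coxeter group.

\smallskip\noindent
(\textbf{C}) Outside $\Omega$, the periodic case has no discrete classification.

\begin{thmx}[Section~\ref{sec:fam}]\label{thm:C}
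Let $n\ge3$. For every sufficiently large $h\equiv2\bmod4$, there is a continuous family of dimension $\lfloor (n-1)/2\rfloor$ of weightings of the path $A_n$, with all weights greater than $1$, that satisfy \Ph.
\end{thmx}

The Coxeter element formula of \cite{KO} remains valid for real matrices (Proposition~\ref{prop:formula}). We claim no novelty for it, or for the cases \eqref{eq:cox}. The new cases are reached by comparing matrices with one another and by a spectral estimate at $\rho=2$.

\subsection{Remaining questions}
On the exceptional diagrams we do not describe the region \Pinf\ explicitly, and our $N$ comes from a compactness argument. We also do not determine the best constant in place of $4/3$; it lies between $8/7$ and $4/3$.

\begin{convention}
Inequalities between matrices or power series are meant entrywise and coefficientwise. We write $\delta(\mathtt P)$ for the indicator of a condition $\mathtt P$. The names $A_n$, $D_n$, $E_n$ refer to graphs without weights.
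\end{convention}

\section{Real Cartan matrices and Coxeter elements}

In this section we first record some elementary properties of $\tc(u)$. We then recall the Coxeter element formula and its consequence for Coxeter groups.

\subsection{Chebyshev polynomials}
Define $U_{-1}=0$, $U_0=1$ and $U_{m+1}=xU_m-U_{m-1}$, so that $U_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$. Then
\[
H(t):=(1-tA+t^2)^{-1}=\sum_{m\ge0}U_m(A)\,t^m,\qquad \tc(u)=U_{u-1}(A).
\]
We put $\tc(u)=0$ for $u\le0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm(i)}]
\item If \Pinf\ holds, then $\rho\ge2$.
\item If \Ph\ holds, then $\rho=2\cos(\pi/h)$. Moreover, $\Pi=\tc(h-1)$ is a monomial matrix with $\Pi^2=1$, and
\[
\tc(h+u)=-\Pi\,\tc(u)\quad(u\ge0),\qquad \tc(h-u)=\Pi\,\tc(u)\quad(0\le u\le h).
\]
In particular, $\tc(u+2h)=\tc(u)$ for $u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $U_m(A)$ to a positive eigenvector, we see that $U_m(A)\ge0$ implies $U_m(\rho)\ge0$. If $\rho=2\cos\theta$ with $0<\theta\le\pi/2$, then $U_{u-1}(\rho)<0$ for the least integer $u>\pi/\theta$. This proves (i).

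Under \Ph\ we have $U_{h-1}(\rho)=0$, so $\rho=2\cos\theta$ with $h\theta\in\pi\mathbb Z_{>0}$. The same observation gives $h\le\pi/\theta$, hence $\theta=\pi/h$. The identity $U_{h-2}^2-U_{h-3}U_{h-1}=1$ gives $\Pi^2=1$, and a nonnegative matrix with nonnegative inverse is monomial. In each of the two displayed formulas, both sides satisfy the same recurrence and agree at $u=0,1$.
\end{proof}

If $\Delta$ is a tree, then $A$ is conjugate to $(\sqrt{w_{ij}})$ by a positive diagonal matrix. \emph{For trees we therefore always take $A$ symmetric.} For a weighted forest $F$, define $\chi_F$ by $\chi_F(t^2)=\det(1-tA_F+t^2)$, and put $z=t^2$. If $\pi=(i_0,\dots,i_d)$ is a path in a tree, Cramer's rule gives the closed formula (cf.\ \cite{LT})
\begin{equation}\label{eq:cramer}
H_{i_0i_d}(t)=a_{i_0i_1}\cdots a_{i_{d-1}i_d}\;t^d\;\frac{\chi_{\Delta\setminus\pi}(z)}{\chi_\Delta(z)}.
\end{equation}
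If $i$ is a leaf with neighbour $k$, then
\begin{equation}\label{eq:leafrec}
\chi_\Delta=(1+z)\chi_{\Delta\setminus\{i\}}-w_{ik}\,z\,\chi_{\Delta\setminus\{i,k\}}.
\end{equation}
Since $\chi_\Delta(1)=\det(2-A)$, the inequality $\chi_\Delta(1)\le0$ implies $\rho\ge2$.

\subsection{Coxeter elements}
Let $(\alpha_i)_{i\in I}$ be a basis of a real vector space, and put $s_i\alpha_j=\alpha_j-\sfc_{ij}\alpha_i$. Let $\xi\colon I\to\mathbb Z$ be a height function, that is, $|\xi_i-\xi_j|=1$ on every edge. List $I$ as $i_1,\dots,i_n$ in weakly decreasing order of $\xi$, and set
\[
\tau=s_{i_1}\cdots s_{i_n},\qquad \gamma_{i_r}=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r},\qquad
\beta(j,p)=\tau^{(\xi_j-p)/2}\gamma_j\quad(p\equiv\xi_j\bmod2).
\]

\begin{proposition}[cf.\ {\cite[Theorem 4.7]{KO}, \cite{FM2}}]\label{prop:formula}
Let $u\ge0$. If $u+\xi_j-\xi_i-1$ is even, then $\tc_{ij}(u)$ is the coefficient of $\alpha_i$ in $\tau^{(u+\xi_j-\xi_i-1)/2}\gamma_j$, and it vanishes when this exponent is negative. Otherwise $\tc_{ij}(u)=0$.
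\end{proposition}

\begin{proof}
The last assertion holds because $\Delta$ is bipartite and $U_m$ has the parity of $m$. From $s_{i_1}\cdots s_{i_l}\alpha_j=\alpha_j-\sum_{r\le l}\sfc_{i_rj}\gamma_{i_r}$ we obtain
\begin{equation}\label{eq:gamma}
\gamma_j=\alpha_j+\sum_{\xi_k=\xi_j+1}a_{kj}\gamma_k,\qquad
\tau\alpha_j=-\gamma_j+\sum_{\xi_k=\xi_j-1}a_{kj}\gamma_k .
\end{equation}
Hence $\gamma_j+\tau\gamma_j=\sum_k a_{kj}\beta(k,\xi_j-1)$. Fix $i$, let $x(j,p)$ be the coefficient of $\alpha_i$ in $\beta(j,p)$, and put
\[
(Lx)(j,p)=x(j,p)+x(j,p+2)-\sum_k a_{kj}\,x(k,p+1).
\]
Applying powers of $\tau$ to the last identity gives $Lx=0$.

Write $x=x^-+x^+$, where $x^-(j,p)=\delta(p\le\xi_j)\,x(j,p)$. The first identity in \eqref{eq:gamma} gives $(Lx^-)(j,p)=\delta((j,p)=(i,\xi_i))$. The function $\tc_{ij}(\xi_i-p+1)$ satisfies the same equation, and both vanish for $p\gg0$. So they are equal. Finally, $x^+$ vanishes for $p\ll0$, and $(Lx^+)(j,p)=0$ for $p<\xi_i$. Thus $x^+(j,p)=0$ for $p\le\xi_i+1$. Take $p=\xi_i+1-u$.
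\end{proof}

\begin{corollary}\label{cor:cox}
Let $\Delta$ be a tree with weights $4\cos^2(\pi/m_{ij})$, where $m_{ij}\in\mathbb Z_{\ge3}$, and let $W$ be the corresponding Coxeter group. If $W$ is infinite, then \Pinf\ holds. If $W$ is finite with Coxeter number $h$, then \Ph\ holds.
\end{corollary}

\begin{proof}
The $s_i$ define the geometric representation of $W$. Hence $s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}$ has nonnegative coordinates whenever $(j_1,\dots,j_l)$ is reduced \cite[\S5.4]{Hu}. In an infinite irreducible Coxeter group, every power of the word $(i_1,\dots,i_n)$ is reduced \cite{Sp}. So Proposition~\ref{prop:formula} gives \Pinf.

Let $W$ be finite, fix $i$, and choose $\xi$ with values in $\{0,-1\}$ and $\xi_i=0$. Write $\tau=\tau_0\tau_{-1}$ accordingly. The product $\tau_0\tau_{-1}\tau_0\cdots$ with $h$ factors is a reduced expression of the longest element \cite[Ch.~V, \S6, Ex.~2]{Bo}. So $\beta(j,p)$ is a positive root for $-h<p\le0$, and $\tc_{ij}(u)\ge0$ for $u\le h$. The eigenvalues of the symmetric matrix $A$ are $2\cos(\pi e/h)$, where $e$ runs over the exponents of $W$ \cite[Ch.~V, \S6]{Bo}. Hence $U_{h-1}(A)=0$.
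\end{proof}

\section{Comparison of real Cartan matrices}

In this section we first show that \Pinf\ is preserved when entries are increased or vertices are attached. We then estimate the coefficients for weighted trees.

\subsection{Monotonicity}
The next lemma is an application of the resolvent identity; compare \cite{Ri} for a scalar analogue.

\begin{lemma}\label{lem:mono}
Let $A\ge A'\ge0$. If $U_m(A')\ge0$ for $m<N$, then $U_m(A)\ge U_m(A')$ for $m\le N$. In particular, \Pinf\ for $A'$ implies \Pinf\ for $A$.
\end{lemma}

\begin{proof}
We have $H=H'+tH'(A-A')H$, that is,
\[
U_m(A)-U_m(A')=\sum_{k+l=m-1}U_k(A')\,(A-A')\,U_l(A).
\]
Use induction on $m$.
\end{proof}

Let $\Delta$ be a simply-laced Dynkin diagram with adjacency matrix $A_0$ and Coxeter number $h$. If all weights are at least $1$, then Corollary~\ref{cor:cox} and Lemma~\ref{lem:mono} give
\begin{equation}\label{eq:start}
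U_m(A)\ge0\quad(m<h),\qquad U_h(A)\ge U_h(A_0).
\end{equation}

\begin{lemma}\label{lem:ext}
Suppose that all weights are at least $1$. If \Pinf\ holds for the principal submatrix $A_J$ of a nonempty connected subset $J\subset I$, then it holds for $A$.
\end{lemma}

\begin{proof}
By induction we may assume $I=J\sqcup\{\ell\}$. Let $r=(a_{\ell j})_{j\in J}$ be the new row, let $s=(a_{j\ell})_{j\in J}$ be the new column, and put $G=(1-tA_J+t^2)^{-1}\ge0$. Block inversion gives
\[
H_{\ell\ell}=\bigl(1-t^2(rGs-1)\bigr)^{-1}.
\]
The series $rGs$ is nonnegative, with constant term $\sum_jw_{\ell j}\ge1$. Hence $H_{\ell\ell}\ge0$. The other blocks of $H$ are $tH_{\ell\ell}\,rG$, $\,tGs\,H_{\ell\ell}$ and $G+t^2Gs\,H_{\ell\ell}\,rG$.
\end{proof}

\subsection{Estimates for trees}
Let $\Delta$ be a tree with at least two vertices, and let $\psi$ be a positive eigenvector of $A$. Changing the sign of $\psi$ on one of the two colour classes gives an eigenvector for $-\rho$. It is orthogonal to $\psi$, so the sum of the $\psi_k^2$ has the same value $S$ on both classes. Put
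\[
R_i=S/\psi_i^2-1 .
\]
Let $\lambda$ be the largest absolute value of an eigenvalue other than $\pm\rho$, or $0$ if there is none.

We have $U_m(A)_{ij}=0$ unless $m$ has the parity of the distance between $i$ and $j$. If it has, then the spectral theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:spec}
\frac{S}{\psi_i\psi_j}\,U_m(A)_{ij}\ \ge\ U_m(\rho)-\sqrt{R_iR_j}\,\max_{|x|\le\lambda}|U_m(x)| .
\end{equation}
Indeed, the eigenvalues $\pm\rho$ contribute $U_m(\rho)\psi_i\psi_j/S$. The component of the unit vector $e_i$ in the other eigenspaces has squared length $1-\psi_i^2/S=R_i\psi_i^2/S$. Since $U_m(2)=m+1$ and $|U_m(x)|\le(1-x^2/4)^{-1/2}$ for $|x|<2$, we get the following.

\begin{lemma}\label{lem:spec}
If $\rho=2$ and $(m+1)^2(1-\lambda^2/4)\ge R_iR_j$, then $U_m(A)_{ij}\ge0$.
\end{lemma}

\begin{lemma}\label{lem:leaves}
Suppose that every vertex of $\Delta$ is a leaf or a neighbour of a leaf. If $U_m(A)_{ij}\ge0$ for all $m$ and all leaves $i,j$, then \Pinf\ holds.
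\end{lemma}

\begin{proof}
If $i$ is a leaf with neighbour $k$, then
\[
a_{ik}U_m(A)_{kj}=U_{m+1}(A)_{ij}+U_{m-1}(A)_{ij}.
\]
So the columns of leaves are nonnegative, and by symmetry so are their rows. Apply the identity once more.
\end{proof}

\section{Positivity for weights at least one}\label{sec:pos}

In this section we prove Theorem~\ref{thm:A}. We first treat the non-exceptional diagrams, and then construct the counterexamples. All weights are assumed to be at least $1$.

\subsection{Diagrams that are not Dynkin diagrams}

\begin{proposition}\label{prop:nondynkin}
If $\Delta$ is not of type $ADE$, then \Pinf\ holds.
\end{proposition}

\begin{proof}
If $\Delta$ is a tree, lower all weights to $1$ and apply Corollary~\ref{cor:cox} and Lemma~\ref{lem:mono}. Otherwise, let $J$ be the vertex set of a cycle. Put $a'_{ij}=a_{ij}/\sqrt{w_{ij}}$ on the edges of the cycle, and $a'_{ij}=0$ elsewhere. Then $A_J\ge A'=P+P^{-1}$ for a nonnegative monomial matrix $P$, and
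\begin{equation}\label{eq:cycle}
U_m(P+P^{-1})=P^m+P^{m-2}+\dots+P^{-m}\ge0 .
\end{equation}
Now use Lemmas~\ref{lem:mono} and~\ref{lem:ext}.
\end{proof}

\subsection{Stars}
For $\Delta=A_2$, every entry of $U_m(A)$ is $0$ or $U_m(\rho)$, and $\rho^2$ is the weight. So \Pinf\ holds if and only if $\rho\ge2$, and \Ph\ holds if and only if $\rho=2\cos(\pi/h)$.

\begin{proposition}\label{prop:star}
Let $\Delta$ be a star with $r\ge2$ leaves and weights $w_1,\dots,w_r$, so that $\rho^2=\sum_iw_i$.
\begin{enumerate}[{\rm(i)}]
\item If $\rho\ge2$, then \Pinf\ holds.
\item \Ph\ holds if and only if $\rho=2\cos(\pi/h)$ and either $h\equiv2\bmod4$, or $h\equiv0\bmod4$, $r=2$ and $w_1=w_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvalues are $\pm\rho$ and $0$. Entries of $U_m(A)$ that involve the centre are nonnegative multiples of $U_m(\rho)$. For leaves $i,j$ only even $m$ matter, and
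\[
U_{2k}(A)_{ij}=\frac{\sqrt{w_iw_j}}{\rho^2}\bigl(U_{2k}(\rho)-(-1)^k\bigr)+(-1)^k\delta(i=j).
\]
This is nonnegative if $k$ is even and $U_{2k}(\rho)\ge1$. It is also nonnegative if $k$ is odd and $U_{2k}(\rho)\ge U_2(\rho)=\rho^2-1$. For $\rho\ge2$, the sequence $U_m(\rho)$ is increasing, which proves (i).

For (ii), we may assume $\rho=2\cos(\pi/h)$ by Lemma~\ref{lem:basic}. Then $U_{h-1}(A)=0$ if and only if $h$ is even. We have $U_{2k}(\rho)\ge1$ for $0\le2k\le h-2$, and $U_{2k}(\rho)\ge U_2(\rho)$ for $2\le2k\le h-4$. There remains only $2k=h-2$ with $k$ odd, which occurs when $4\mid h$. There $U_{2k}(\rho)=1$, and the condition is $2w_i\ge\rho^2$ for all $i$.
\end{proof}

\subsection{Types $A_4$, $D_5$ and $E_6$}

\begin{proposition}\label{prop:small}
If $\Delta$ is $A_4$, $D_5$ or $E_6$ and $\rho\ge2$, then \Pinf\ holds.
\end{proposition}

\begin{proof}
Lowering the weights continuously towards $1$, we may assume $\rho=2$ by Lemma~\ref{lem:mono}. Then every weight is less than $4$. By Lemma~\ref{lem:leaves}, it is enough to consider entries between leaves.

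\smallskip\noindent
\emph{Type $A_4$.} Let $a,b,c$ be the weights along the path $1,2,3,4$. The characteristic polynomial is $x^4-(a+b+c)x^2+ac$, so
\[
(4-a)(4-c)=4b,\qquad y:=\lambda^2=ac/4 .
\]
From $4\le(4-a)(4-c)\le(4-\sqrt{ac})^2$ we get $\frac14\le y\le1$. Thus $1-\lambda^2/4\ge\frac34$. The eigenvector equation gives
\[
R_1=\frac{(4-a)^2}{ab}=\frac{4-a}{a-y}\le9,\qquad R_1R_4=\frac{16}{ac}\le16 .
\]
By \eqref{eq:start} we may assume $m\ge5$. Lemma~\ref{lem:spec} settles the entry $(1,4)$. It also settles the entry $(1,1)$ for $m\ge10$, since $121\cdot\frac34>81$. For the remaining values $m=6,8$ we use
\[
(1+R_1)\,U_m(A)_{11}=m+1+R_1U_m(\lambda).
\]
The polynomial $U_6(\lambda)=y^3-5y^2+6y-1$ is concave in $y$ on $[\frac14,1]$ and positive at both ends. This settles $m=6$.

Let $m=8$. If $y\le\frac35$, then $R_1\le3/(1-y)\le\frac{15}2$, and Lemma~\ref{lem:spec} applies because $81\cdot\frac34>(\frac{15}2)^2$. If $\frac35\le y\le1$, then
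\[
U_8(\lambda)+1=(y^2-4y+2)(y^2-3y+1)\ge0,
\]
so $9+R_1U_8(\lambda)\ge9-R_1\ge0$. The entry $(4,4)$ is symmetric to $(1,1)$.

\smallskip\noindent
\emph{Type $D_5$.} Let $a,b$ be the weights along $1,2,3$, and let the leaves $4,5$ be attached to $3$ with weights $c',c''$. Put $c=c'+c''\ge2$. On the span of
\begin{equation}\label{eq:fold}
e_1,\quad e_2,\quad e_3,\quad (\sqrt{c'}\,e_4+\sqrt{c''}\,e_5)/\sqrt c,
\end{equation}
the matrix $A$ acts as the path with weights $a,b,c$, and it vanishes on the orthogonal complement. By the previous case, the entries $(1,1)$, $(1,4)$, $(1,5)$ are nonnegative and $\lambda^2\le1$. Also $(4-a)(4-c)\ge4$ gives $a\le2$. With $\psi_3=1$ we have
\[
\psi_1^2=\frac{a(4-c)}{4(4-a)}\le\frac12,\qquad \psi_4^2=\frac{c'}4\ge\frac14,\qquad \psi_5^2=\frac{c''}4\ge\frac14 .
\]
So $S\le\frac32$ and $R_4,R_5\le5$. Lemma~\ref{lem:spec} covers the remaining entries for $m\ge5$, and \eqref{eq:start} covers $m\le7$.

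\smallskip\noindent
\emph{Type $E_6$.} Let $0$ be the branch vertex, and let the leaf $s$ be attached to it with weight $w$. For $\nu=1,2$, let the long arm ending in the leaf $\ell_\nu$ have inner weight $x_\nu$ and outer weight $a_\nu$. With $\psi_0=1$, the eigenvector equation gives
\[
\frac w4+\frac{x_1}{4-a_1}+\frac{x_2}{4-a_2}=1,\qquad
\psi_s^2=\frac w4,\qquad f_\nu:=\psi_{\ell_\nu}^2=\frac{a_\nu x_\nu}{(4-a_\nu)^2}.
\]
Hence $x_\nu/(4-a_\nu)\le1-\frac14-\frac13=\frac5{12}$. It follows that $a_\nu\le\frac85$ and $\frac19\le f_\nu\le\frac5{18}$. Cauchy interlacing, applied to the deletion of $0$, gives $\lambda^2\le\max a_\nu$. So $1-\lambda^2/4\ge\frac35$. Since $S=1+f_1+f_2$, we have
\[
R_{\ell_\nu}\le\frac{23}2,\qquad R_{\ell_1}R_{\ell_2}=\Bigl(1+\frac1{f_1}\Bigr)\Bigl(1+\frac1{f_2}\Bigr)\le100,\qquad R_s<6 .
\]
By \eqref{eq:start} we may assume $m\ge12$. As $169\cdot\frac35>100$, Lemma~\ref{lem:spec} covers all pairs of leaves except $(\ell_\nu,\ell_\nu)$. It covers these for $m\ge14$, because $225\cdot\frac35>(\frac{23}2)^2$.

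For $m=13$ these entries vanish by parity. For $m=12$, they are at least the corresponding entries of $U_{12}(A_0)=-\Pi$, by \eqref{eq:start}. Here $\Pi$ is the permutation matrix of the diagram automorphism exchanging $\ell_1$ and $\ell_2$ \cite[\S4.4.1]{KO}. So those entries are $0$.
\end{proof}

\subsection{The exceptional diagrams}
Let $\Delta_n(b)$ be the path $1,\dots,n$ with weight $b=1+c$ on $\{1,2\}$ and weight $1$ on the other edges. Induction with \eqref{eq:leafrec} gives
\[
(1-z)\chi_{\Delta_n(b)}=1-cz+z^n(c-z).
\]
By \eqref{eq:cramer}, $H_{nn}=1+z^{n-1}(c-z)/\chi_{\Delta_n(b)}$. For $n\ge2$ we have $\chi_{\Delta_n(b)}=1+(1-c)z+\cdots$. Therefore
\begin{equation}\label{eq:endedge}
\chi_{\Delta_n(b)}(1)=2n-(n-1)b,\qquad \tc_{nn}(2n+1)=b^2-3b+1 .
\end{equation}
For an arbitrary weighting of the path $1,\dots,n$, the linear coefficient of $\chi_\Delta$ is $n-\sum_k w_{k,k+1}$. So \eqref{eq:cramer} shows that
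\begin{equation}\label{eq:sum}
\tc_{1n}(n+2)\ \text{ is a positive multiple of }\ \sum_k w_{k,k+1}-n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(ii)}]
For $A_n$ with $n\ge5$, take $\Delta_n(\frac52)$. By \eqref{eq:endedge}, it has $\rho\ge2$ and a coefficient $-\frac14$.

For $D_n$ with $n\ge6$, give weight $\frac32$ to one of the two short arms and weight $1$ to all other edges. Folding the short arms as in \eqref{eq:fold} gives $\Delta_{n-1}(\frac52)$. This changes neither $\rho$ nor the diagonal entry at the end of the long arm.

For $E_n$, take the path $1,3,4,\dots,n$ with weights $1$, and attach the vertex $2$ to $4$ with weight $w=1+c$. Checking $n=4,5$ directly and then using \eqref{eq:leafrec}, we find
\[
(1-z)\chi_\Delta=1-cz-wz^2-wz^3+z^{n-2}(w+wz+cz^2-z^3).
\]
Hence $\chi_\Delta(1)=9-n-3(n-3)c$, and for $n\ge5$ we have $H_{nn}=1+z^{n-3}F$, where
\[
F=\frac{w-z^2-wz^3+z^4}{1-cz-wz^2-wz^3+z^{n-2}(w+wz+cz^2-z^3)} .
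\]
Take $c=\frac16$ for $n=7$ and $c=\frac1{15}$ for $n=8$, so that $\chi_\Delta(1)=0$. To three decimals, the first coefficients of $F$ are
\begin{align*}
n=7:&\quad 1.167,\ 0.194,\ 0.394,\ 0.487,\ 1.767,\ -0.039;\\
n=8:&\quad 1.067,\ 0.071,\ 0.143,\ 0.156,\ 1.238,\ 0.401,\\
&\quad 0.377,\ 0.561,\ 0.568,\ 1.781,\ -0.103 .
\end{align*}
Thus $\tc_{77}(19)=-1841/46656<0$ for $E_7$, and $\tc_{88}(31)<0$ for $E_8$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(i)}]
Necessity is Lemma~\ref{lem:basic}. The non-exceptional diagrams of type $ADE$ are $A_1,\dots,A_4$, $D_4$, $D_5$ and $E_6$. For $A_1$ we have $\rho=0$, and $A_2$ was treated above. The other non-exceptional diagrams are covered by Propositions~\ref{prop:nondynkin}, \ref{prop:star} and~\ref{prop:small}.

Now let all weights be at least $\frac43$. Every exceptional diagram contains $A_5$. By Lemmas~\ref{lem:mono} and~\ref{lem:ext}, it is enough to prove \Pinf\ for $A_5$ with all weights equal to $\frac43$. There $\rho=2$, $\lambda^2=\frac43$ and $\psi=(1,\sqrt3,2,\sqrt3,1)$, so all $R_i\le5$. Lemma~\ref{lem:spec} covers $m\ge6$, and \eqref{eq:start} covers $m\le5$.
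\end{proof}

The constant $\frac43$ cannot be replaced by a number less than $\frac87$. Indeed, $A_8$ with a constant weight $w$ slightly less than $\frac87$ has $\rho=2\sqrt w\cos(\pi/9)>2$, and it has a negative coefficient by \eqref{eq:sum}.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(iii)}]
By (i) we may assume that $\Delta$ is exceptional, hence a tree. If some weight is at least $4$, then \Pinf\ holds by the case $A_2$ and Lemma~\ref{lem:ext}. So consider the compact set $K$ of weightings with values in $[1,4]$ and $\rho\ge2$. By the Perron--Frobenius theorem and compactness, $\rho$ and the $R_i$ are bounded on $K$, and $\lambda\le\rho-2\varepsilon$ on $K$ for some $\varepsilon>0$. By \eqref{eq:spec}, it suffices to show that
\[
\max_{|x|\le\lambda}|U_m(x)|\,\big/\,U_m(\rho)\longrightarrow0\quad\text{uniformly on } K.
\]
If $\rho\le2+\varepsilon$, the numerator is bounded and $U_m(\rho)\ge m+1$. If $\rho>2+\varepsilon$, the numerator is at most $U_m(\rho-\varepsilon)$. Since all roots of $U_m$ lie in $(-2,2)$, the quotient is then at most $(1-\varepsilon/(\rho+2))^m$.
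\end{proof}

\section{The optimal set of weights}\label{sec:weights}

In this section we prove Theorem~\ref{thm:B}. We first reduce to three families of paths and treat them. We then show that $\Omega$ cannot be enlarged.

\subsection{Reduction and positivity}
Let all weights lie in $\Omega$. If $\Delta$ is not a tree, then \Pinf\ holds by Proposition~\ref{prop:nondynkin}. Let $\Delta$ be a tree, and replace each weight greater than $\kappa$ by $\kappa$. The resulting matrix $A'\le A$ belongs to a Coxeter group $W'$ with $m_{ij}\in\{3,4,5\}$ on the edges.

If $W'$ is infinite, then \Pinf\ holds for $A$, by Corollary~\ref{cor:cox} and Lemma~\ref{lem:mono}. If $W'$ is finite and $A=A'$, we are in case (a) of the theorem. Then Corollary~\ref{cor:cox} gives \Ph\ for the Coxeter number $h$, and Lemma~\ref{lem:basic} gives $\rho<2$. Otherwise $W'$ is finite and has a label $5$, so it is of type $I_2(5)$, $H_3$ or $H_4$. Then $\Delta$ is a path with weights
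\begin{equation}\label{eq:three}
(b),\qquad (1,b)\qquad\text{or}\qquad(1,1,b),\qquad\text{where } b>\kappa .
\end{equation}
These diagrams are not exceptional. Hence Theorem~\ref{thm:A} completes the proof of Theorem~\ref{thm:B}\,(i).

\subsection{Periodicity}
By Lemma~\ref{lem:basic}, \Ph\ excludes \Pinf\ and determines $h$. So for Theorem~\ref{thm:B}\,(ii) only the families \eqref{eq:three} remain.

For $(b)$, the property \Ph\ means $b=4\cos^2(\pi/h)$, which is the Coxeter type $I_2(h)$. For $(1,b)$, Proposition~\ref{prop:star} shows that \Ph\ holds if and only if $h\equiv2\bmod4$ and $b=1+2\cos(2\pi/h)$. The inequality $b>\kappa$ means $h>10$. This is the series (b). The last family is excluded by Galois conjugation.

\begin{lemma}
The path with weights $(1,1,b)$, $b>\kappa$, satisfies \Ph\ for no $h$.
\end{lemma}

\begin{proof}
Suppose that it satisfies \Ph. Then $\rho=2\cos(\pi/h)$ exceeds the spectral radius $2\cos(\pi/30)$ of type $H_4$, so $h\ge31$. Since $U_{h-1}(A)=0$, we have $\lambda=2\cos(\pi e/h)$ for an integer $e$. Evaluating the characteristic polynomial $x^4-(2+b)x^2+b$ at $x=1$ gives $(\rho^2-1)(\lambda^2-1)=-1$. This is an identity in $\mathbb Q(e^{2\pi\sqrt{-1}/h})$, so
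\[
\bigl(1+2\cos(2\pi k/h)\bigr)\bigl(1+2\cos(2\pi ke/h)\bigr)=-1\qquad\text{for all $k$ prime to $h$.}
\]
The second factor lies in $[-1,3]$. Hence the first cannot lie in $(-\frac13,1)$.

There is an integer $k$ prime to $h$ with $|k-h/3|\le1$. If $3\nmid h$, take the integer among $(h\pm1)/3$. If $3\mid h$, take one of $h/3\pm1$ that is not divisible by $3$. Then $2\pi k/h$ is within $2\pi/31$ of $2\pi/3$, and the first factor lies in $(-0.33,0.37)$. This is a contradiction.
\end{proof}

\subsection{Optimality}
Let $b>0$ lie outside $\Omega$. We give a matrix with weights in $\{1,b\}$ and $\rho\ge2$ that has a negative coefficient.

If $b<1$, attach a leaf $i$ with weight $b$ to a triangle whose entries $a_{jk}$ are all $1$. Then $\rho\ge2$ and $\tc_{ii}(3)=b-1<0$.

If $1<b<2$, take the path with $2k$ vertices, weight $b$ on the middle edge and weight $1$ elsewhere. For large $k$ we have $\chi_\Delta(1)=(k+1)^2-bk^2<0$, so $\rho\ge2$. The sum of the weights is $2k-2+b<2k$, so \eqref{eq:sum} gives a negative coefficient.

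If $2<b<\kappa$, take $\Delta_n(b)$ with $n$ large. By \eqref{eq:endedge}, we have $\rho\ge2$ and $\tc_{nn}(2n+1)=b^2-3b+1$. This is negative, because the roots of $b^2-3b+1$ are $\kappa^{\pm1}$. Theorem~\ref{thm:B} is proved.

\section{Continuous families with periodic inverse}\label{sec:fam}

In this section we prove Theorem~\ref{thm:C}. For $n=3$, Proposition~\ref{prop:star} gives the families explicitly. In general we perturb the matrix $A_*$ of the path with $n$ vertices and weights $(2,1,\dots,1,2)$, which has $\rho=2$.

\begin{lemma}\label{lem:nbhd}
There is a neighbourhood $\mathcal U$ of $A_*$ in the space of weightings of the path with the following property. Let $A\in\mathcal U$. Suppose that $\rho=2\cos(\pi/h)$ and that every eigenvalue of $A$ has the form $2\cos(\pi e/h)$ with $e$ odd and $0<e<h$. Then \Ph\ holds.
\end{lemma}

\begin{proof}
The hypothesis gives $U_{h-1}(A)=0$ and $U_{h-2}(A)=1$. So $U_{h-2-m}(A)=U_m(A)$ for $0\le m\le h-2$, and it is enough to show $U_m(A)\ge0$ for $m+1\le h/2$. In this range, $U_m(\rho)\ge2(m+1)/\pi$. On a small neighbourhood of $A_*$, the $R_i$ are bounded and $\lambda$ stays away from $2$. By \eqref{eq:spec} there is therefore an $N$, independent of $A$ and $h$, such that $U_m(A)\ge0$ whenever $N\le m\le h/2-1$.

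The entry $U_m(A)_{ij}$ vanishes identically unless $m\ge|i-j|$ and $m\equiv i-j\bmod2$. In that case it is strictly positive at $A_*$. This follows from \eqref{eq:cycle}, since $A_*$ is the adjacency operator of the cycle $\mathbb Z/(2n-2)$ restricted to even functions. Shrinking $\mathcal U$, we get $U_m(A)\ge0$ for the finitely many $m<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use the inverse spectral theorem for Jacobi matrices (see \cite{BG}). Consider a symmetric tridiagonal matrix with positive off-diagonal entries. Associate with it its eigenvalues $x_1>\dots>x_n$ and the squares $\mu_1,\dots,\mu_n$ of the first coordinates of its unit eigenvectors. This is a homeomorphism onto the set of all such data with $\mu_k>0$ and $\sum\mu_k=1$. The diagonal vanishes if and only if $x_{n+1-k}=-x_k$ and $\mu_{n+1-k}=\mu_k$ for all $k$.

Raising the inner weights of $A_*$ slightly and lowering the outer ones, choose a point of $\mathcal U$ with $\rho=2$ and all weights greater than $1$. Let $h\equiv2\bmod4$ be large. Replace the extreme eigenvalues of this point by $\pm2\cos(\pi/h)$. Replace the others, symmetrically, by nearby numbers $2\cos(\pi e/h)$ with $e$ odd. This is possible because $h-e$ and $h/2$ are odd as well.

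Now let the symmetric vector $(\mu_k)$ vary in a small neighbourhood of its original value. It has $\lfloor(n-1)/2\rfloor$ free parameters. The resulting matrices lie in $\mathcal U$, have all weights greater than $1$, and satisfy \Ph\ by Lemma~\ref{lem:nbhd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} Y. Bi, \emph{Generalized minors, $F$-polynomials and $q$-characters of Kirillov--Reshetikhin modules}, arXiv:2612.26077.

\bibitem{BG} C. de Boor and G. H. Golub, \emph{The numerically stable reconstruction of a Jacobi matrix from spectral data}, Linear Algebra Appl. \textbf{21} (1978), 245--260.

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{ES} K. Erdmann and S. Schroll, \emph{Chebyshev polynomials on symmetric matrices}, arXiv:1010.3873.

\bibitem{EK} P. Etingof and M. Khovanov, \emph{Representations of tensor categories and Dynkin diagrams}, Internat. Math. Res. Notices (1995), 235--247.

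\bibitem{FR} E. Frenkel and N. Reshetikhin, \emph{Deformations of $\mathcal W$-algebras associated to simple Lie algebras}, Comm. Math. Phys. \textbf{197} (1998), 1--32.

\bibitem{FHOO} R. Fujita, D. Hernandez, S.-j. Oh and H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and cluster algebras}, arXiv:2304.02562.

\bibitem{FM1} R. Fujita and K. Murakami, \emph{Deformed Cartan matrices and generalized preprojective algebras I: Finite type}, arXiv:2109.07985.

\bibitem{FM2} R. Fujita and K. Murakami, \emph{Deformed Cartan matrices and generalized preprojective algebras II: General type}, arXiv:2302.14315.

\bibitem{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KO} M. Kashiwara and S.-j. Oh, \emph{The $(q,t)$-Cartan matrix specialized at $q=1$ and its applications}, Math. Z. \textbf{303} (2023).

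\bibitem{LT} G. Lusztig and J. Tits, \emph{The inverse of a Cartan matrix}, An. Univ. Timi\c{s}oara Ser. \c{S}tiin\c{t}. Mat. \textbf{30} (1992), 17--23.

\bibitem{Oh} S.-j. Oh, \emph{Folding of $\mathfrak d$-invariants via $F$-invariants with applications to quiver Hecke KR-modules}, arXiv:2611.20611.

\bibitem{Ri} I. Rivin, \emph{An inequality on Chebyshev polynomials}, arXiv:math/0301210.

\bibitem{Sp} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{Vi} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
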